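# A short proof of the orbit formula for π-systems of overextended type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbone, Raghavan, Ransingh, Roy and Viswanath counted the Weyl group orbits of π-systems of overextended type in a simply-laced Kac–Moody algebra. We prove their theorem in three short steps, using only textbook facts about roots. The key observation is that such a π-system produces whole lines of real roots $\gamma+\mathbb Z\delta$, whose two ends must have opposite signs. The same argument extends the formula to all symmetrizable ambient algebras.

## 1. The theorem

Let $X$ be a simply-laced diagram, that is, a finite set with a symmetric generalized Cartan matrix $(a_{ij})$. The matrix may be singular or decomposable, and its off-diagonal entries may be any nonpositive integers. A subdiagram is a subset of $X$ with the induced matrix.

The root lattice $Q=Q(X)=\bigoplus_i\mathbb Z\alpha_i$ carries the form $(\alpha_i,\alpha_j)=a_{ij}$. The Weyl group $W=W(X)$ is generated by the reflections $s_i(x)=x-(x,\alpha_i)\alpha_i$. The real roots are the vectors $w\alpha_i$. We write $Q_+$ for the vectors with nonnegative coefficients, $\operatorname{ht}x$ for the sum of the coefficients of $x$, and $\operatorname{supp}x$ for its support. The *norm* of $x$ is $(x,x)$.

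A **π-system** is a finite set of real roots, no two of which differ by a root. Its **type** is its Cartan matrix, which here is its Gram matrix, up to reordering. Let $\mathfrak m(K,X)$ be the number of $W$-orbits of π-systems of type $K$ in $X$.

An **overextension** is a simply-laced diagram $Z=Y\sqcup\{p\}$ such that $Y$ is affine and its null root $\delta_Z$ satisfies $(\delta_Z,\alpha_p)=-1$. Thus $p$ is joined by a simple edge to just one vertex $q\in Y$, and $q$ has coefficient $1$ in $\delta_Z$. The **finite part** $Z^\circ=Y\setminus\{q\}$ has type $A$, $D$ or $E$, and its highest root is $\delta_Z-\alpha_q$. The overextensions are the diagrams $A_n^{++}$, $D_n^{++}$ and $E_n^{++}$.

The diagram $Z$ determines $p$. In type $A$ it is the only leaf, counting $A_1^{(1)}$ as a cycle. In types $D$ and $E$ it is the end of the unique longest arm.

**Theorem 1** ([CRRRV, Theorem 7.1]). *Let $X$ be simply-laced and let $K$ be an overextension. Then*
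$$
\mathfrak m(K,X)=2\sum_{Z}\mathfrak m(K^\circ,Z^\circ),
$$
*where $Z$ runs over the subdiagrams of $X$ that are overextensions. In particular, $\mathfrak m(K,X)$ is finite, and $X$ has a π-system of type $K$ if and only if some such $Z^\circ$ has one of type $K^\circ$.*

The roots of an irreducible $ADE$ system form one Weyl orbit. So $\mathfrak m(A_1^{++},X)$ is twice the number of overextended subdiagrams of $X$, which is [CRRRV, Theorem 6.2]. The only affine subdiagram of $E_{10}$ is $E_8^{(1)}$. Hence $E_{10}$ has exactly one π-system of type $A_1^{++}$, up to $W$ and sign.

### Previous work and what is new

The only proof of Theorem 1 known to me is the original one. The later papers on π-systems [HKV, RRV] address other questions. The original proof has four stages.

1. It uses the Gabber–Kac presentation to attach a Lie algebra homomorphism to a π-system, and so controls the images of imaginary roots (Theorem 2.5 to Corollary 2.12).
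2. It uses Kac's description of the imaginary cone and a compactness argument to conjugate the π-system into the positive or the negative roots (Theorem 3.1).
3. It uses the classification of isotropic roots to conjugate affine π-systems into affine subdiagrams (Theorem 4.2).
4. It moves the remaining root to a simple root, and analyses two stabilizers in succession (§§6–7).

The proof below needs none of the results of stages 1–3, nor the three theorems behind them. It never needs to know that the null vector $\delta$ is a root, or that the π-system can be made positive. Instead, a comparison of the signs of $\gamma+n\delta$ and $\gamma-n\delta$ gives both the factor $2$ and the necessary control of supports. A member of least height in each orbit is then in normal form, and one antidominant vector separates the normal forms.

Several ingredients have precedents.

- The normal forms are those of [CRRRV], and the treatment of $\beta$ in Step 2 is a shortened form of their proof of Lemma 6.3.
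- Minimizing the height of an isotropic vector is the classical argument of [K, Chapter 5].
- Lexicographic normal forms for tuples of vectors appear in [DL] for finite Coxeter groups.
- Null vectors are studied as limits of real roots in [HLR, FRX], and [FRX] shows that the affine ones have connected support.

Section 4, which is not needed for Theorem 1, removes the hypothesis that $X$ is simply-laced. That extension appears to be new.

## 2. Preliminaries

Call $\lambda\in Q$ **antidominant** if $(\lambda,\alpha_i)\le0$ for all $i$. We use three textbook facts.

**(A)** Every root lies in $Q_+$ or $-Q_+$, has connected support, and has norm at most $2$. The roots, or real roots, supported in a subdiagram are exactly those of that subdiagram [K, Chapter 1 and §§5.1–5.2].

**(B)** Let $Y$ be connected. If a vector of $Q_+$ with support $Y$ is orthogonal to $\alpha_i$ for all $i\in Y$, then $Y$ is affine and the vector is a positive integer multiple of its null root [K, §§4.3, 4.8]. The set of real roots of a simply-laced affine diagram is invariant under translation by the null root [K, Proposition 6.3].

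**(C)** If $\lambda$ and $w\lambda$ are both antidominant, then $w$ is a product of reflections $s_i$ with $(\lambda,\alpha_i)=0$ [K, §3.12].

We recall the proof of (C). If $w\neq1$, choose $i$ with $ws_i$ shorter than $w$. Then $w\alpha_i$ is negative, so $0\ge(\lambda,\alpha_i)=(w\lambda,w\alpha_i)\ge0$. Now apply induction to $ws_i$.

Two real roots with nonpositive inner product have a difference of norm at least $4$. So, by (A), *a π-system of type $K$ is just a set of real roots with Gram matrix $K$*.

Let $\Pi$ be such a set. The linear map $Q(K)\to Q$ taking the simple roots to $\Pi$ preserves the form. It therefore intertwines reflections and sends real roots to real roots. Let $\delta$, $\beta$ and $\Sigma$ be the images of $\delta_K$, of the simple root at the vertex $p$ of $K$, and of the set of simple roots of $K^\circ$. Let $\theta_\Sigma$ be the highest root of the finite root system with base $\Sigma$. Then
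$$
\Pi=\Sigma\cup\{\delta-\theta_\Sigma,\ \beta\},\qquad
(\delta,\delta)=0,\qquad(\delta,\beta)=-1,\qquad \delta,\beta\perp\Sigma. \tag{1}
$$
Automorphisms of $K$ fix $p$, so the **triple** $(\delta,\beta,\Sigma)$ depends only on the set $\Pi$. It determines $\Pi$, and it is equivariant under $W$ and negation.

Conversely, let $Z\subseteq X$ be an overextension with added vertex $p$, and let $\Sigma$ be a π-system of type $K^\circ$ in $Z^\circ$. Put
$$
\Pi(Z,\Sigma)=\Sigma\cup\{\delta_Z-\theta_\Sigma,\ \alpha_p\}.
$$
Its elements are real roots by (B). The relations in (1) hold for $(\delta_Z,\alpha_p,\Sigma)$, and together with the type of $\Sigma$ they determine the Gram matrix. So $\Pi(Z,\Sigma)$ is a π-system of type $K$ with triple $(\delta_Z,\alpha_p,\Sigma)$.

## 3. Proof of Theorem 1

### Step 1. A line of roots

Let $\Pi$ be a π-system of type $K$ with triple $(\delta,\beta,\Sigma)$. Put $Y=\operatorname{supp}\delta$, which is nonempty because $(\delta,\beta)=-1$.

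*Claim: $\delta\in\pm Q_+$, the diagram $Y$ is connected, and every $\gamma\in\Sigma$ is supported in $Y$.*

Fix $\gamma\in\Sigma$. By (B), applied to the affine part of $K$, the vector $\gamma+n\delta$ is a real root for every $n\in\mathbb Z$. Take $n$ large. On $Y$, the coefficients of $\gamma+n\delta$ have the signs of those of $\delta$, and the coefficients of $\gamma-n\delta$ have the opposite signs. By (A), $\delta\in\pm Q_+$, and one of these two roots is positive and the other negative.

Outside $Y$ both roots have the same coefficients as $\gamma$, so these coefficients vanish. Thus $\operatorname{supp}\gamma\subseteq Y=\operatorname{supp}(\gamma+n\delta)$, and $Y$ is connected by (A). This proves the claim.

Since $\delta$ is isotropic, it has at least two nonzero coefficients. A simple reflection changes at most one of them, so the sign of $\delta$ is constant on the $W$-orbit of $\Pi$. Call the orbit **positive** or **negative** accordingly. Negation exchanges the two kinds of orbit, and each $\Pi(Z,\Sigma)$ lies in a positive one.

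### Step 2. Every positive orbit contains some $\Pi(Z,\Sigma)$

Choose $\Pi$ in the orbit with $\operatorname{ht}\delta$ least. Then $\delta$ is antidominant, since $\operatorname{ht}s_i\delta=\operatorname{ht}\delta-(\delta,\alpha_i)$. For every member of the orbit with this $\delta$, the root $\beta$ is positive, because $(\delta,\beta)=-1$. Among these members, choose $\Pi$ with $\operatorname{ht}\beta$ least.

Put $J=\{i:(\delta,\alpha_i)=0\}$. For $i\in J$ the reflection $s_i$ fixes $\delta$, so minimality gives $(\beta,\alpha_i)\le0$.

Write $\beta=\sum b_i\alpha_i$. In the sum $-1=\sum b_i(\delta,\alpha_i)$ every term is a nonpositive integer. Hence there is a vertex $p$ with
$$
(\delta,\alpha_p)=-1,\qquad \beta=\alpha_p+\sum_{i\in J}b_i\alpha_i .
$$
Pairing with $\beta$ gives
$$
2=(\beta,\beta)\le(\beta,\alpha_p). \tag{2}
$$
So the root $s_p\beta$ has a negative coefficient at $p$. Its other coefficients are the $b_i\ge0$, which must vanish by (A). Thus $\beta=\alpha_p$.

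Next write $\delta=\sum_{i\in Y}d_i\alpha_i$ with $d_i>0$. In the sum $0=(\delta,\delta)=\sum d_i(\delta,\alpha_i)$ every term is nonpositive, so $Y\subseteq J$. By Step 1 and (B), $Y$ is affine and $\delta$ is a positive integer multiple of its null root. The multiple is $1$, because $(\delta,\alpha_p)=-1$. So $Z=Y\sqcup\{p\}$ is an overextension, and $\delta=\delta_Z$.

Finally, each $\gamma\in\Sigma$ is supported in $Y$ by Step 1. Its coefficient at the neighbour $q\in Y$ of $p$ is therefore $-(\gamma,\alpha_p)=0$. So $\Sigma$ is a π-system in $Z^\circ$, and $\Pi=\Pi(Z,\Sigma)$.

### Step 3. Uniqueness

*Claim: $\Pi(Z,\Sigma)$ and $\Pi(Z',\Sigma')$ are $W$-conjugate if and only if $Z=Z'$ and $\Sigma'\in W(Z^\circ)\Sigma$.*

The condition is sufficient because $W(Z^\circ)$ fixes $\delta_Z$ and $\alpha_p$. For necessity, put
$$
\lambda_Z=3\delta_Z+\alpha_p .
$$
We have $(\lambda_Z,\alpha_p)=-1$. For $i\ne p$, both $(\delta_Z,\alpha_i)$ and $(\alpha_p,\alpha_i)$ are nonpositive. So $\lambda_Z$ is antidominant. Moreover, $(\lambda_Z,\alpha_i)=0$ exactly when $i\in Z^\circ\cup Z^\perp$, where $Z^\perp$ is the set of vertices neither in $Z$ nor adjacent to it.

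Suppose $w\,\Pi(Z,\Sigma)=\Pi(Z',\Sigma')$. Then $w$ takes the first triple to the second, so $w\lambda_Z=\lambda_{Z'}$. By (C),
$$
w\in W(Z^\circ\cup Z^\perp)=W(Z^\circ)\times W(Z^\perp).
$$
This group fixes $\lambda_Z$, so $Z'=\operatorname{supp}\lambda_{Z'}=\operatorname{supp}\lambda_Z=Z$. The second factor fixes $\Sigma$ pointwise, so $\Sigma'=w\Sigma\in W(Z^\circ)\Sigma$. This proves the claim.

By Steps 2 and 3 there are $\sum_Z\mathfrak m(K^\circ,Z^\circ)$ positive orbits. By Step 1 there are equally many negative orbits, and no others. ∎

## 4. Symmetrizable ambient diagrams

Now let $X$ be any symmetrizable diagram. The type of a π-system is its Cartan matrix $(\langle\gamma',\gamma^\vee\rangle)_{\gamma,\gamma'}$.

Let $Y\subseteq X$ be an affine subdiagram, twisted or untwisted, and let $p\notin Y$. Call $(Y,p)$ **admissible** if:

- $p$ is adjacent to exactly one vertex $q\in Y$, and $a_{pq}=a_{qp}=-1$;
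- $q$ has coefficient $1$ in the null roots of both $Y$ and its transpose.

For such a pair, let $\mathfrak n(K^\circ;Y,p)$ be the number of $W(Y\setminus q)$-orbits of π-systems of type $K^\circ$ in $Y\setminus q$ whose roots have the same length as $\alpha_q$.

**Theorem 2.** *If $X$ is symmetrizable and $K$ is a simply-laced overextension, then*
$$
\mathfrak m(K,X)=2\sum_{(Y,p)\ \mathrm{admissible}}\mathfrak n(K^\circ;Y,p).
$$

*Proof.* All roots in a π-system of type $K$ have the same length. When considering an orbit, scale the invariant form so that these roots have norm $2$. Identify each coroot $\gamma^\vee$ with $2\gamma/(\gamma,\gamma)$. Then $\beta$ and $\delta$ lie in the coroot lattice, so they have integer inner products with all of $Q$.

Facts (A)–(C) remain true, apart from the norm bound in (A). Steps 1 and 3 are unchanged, with $Z$ replaced by the pair $(Y,p)$. In Step 3 this pair is preserved because $w$ fixes both $\delta$ and $\alpha_p$. Two points remain to be checked.

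*Step 2 produces an admissible pair.* The argument up to (2) is unchanged. Since $\langle\delta,\alpha_p^\vee\rangle=-2/(\alpha_p,\alpha_p)$ is an integer, we have $(\alpha_p,\alpha_p)\le2$. So (2) gives $\langle\beta,\alpha_p^\vee\rangle\ge2$, and $\beta=\alpha_p$ as before.

In particular, $(\alpha_p,\cdot)$ is integer valued on $Q$. As before, $Y$ is affine with null root $\delta$. The equation $(\delta,\alpha_p)=-1$ shows that $p$ has just one neighbour $q\in Y$, with $d_q=1$ and $(\alpha_p,\alpha_q)=-1$.

Now $a_{qp}=-2/(\alpha_q,\alpha_q)$ is an integer. So is $(\alpha_q,\alpha_q)/2$, the coefficient of $\alpha_q^\vee$ in $\delta$. Hence $(\alpha_q,\alpha_q)=2$ and $a_{pq}=a_{qp}=-1$. Written in the simple coroots, $\delta$ is a positive integral null vector for the transpose of $Y$, with coefficient $1$ at $q$. It is therefore the null root of the transpose, and $(Y,p)$ is admissible. The last paragraph of Step 2 is unchanged.

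*Every proposed normal form is a π-system.* Let $(Y,p)$ be admissible, let $\delta$ be the null root of $Y$, and scale the form so that $(\alpha_q,\alpha_q)=2$. Let $\Sigma$ be a π-system of type $K^\circ$ in $Y\setminus q$ whose roots have norm $2$.

By the tables of affine diagrams [K, §§4.8, 6.1], $Y$ is not of type $A_{2l}^{(2)}$, and $q$ is the vertex $0$ up to a diagram automorphism. The list of real roots in [K, Proposition 6.3] then shows that, for $0\ne x\in Q(Y\setminus q)$,
$$
\delta-x\text{ is a root}\iff x\text{ is a root and }(x,x)\le2 .
$$
So $\delta-\theta_\Sigma$ is a real root. For $\gamma\in\Sigma$, none of the following differences is a root:

- $(\delta-\theta_\Sigma)-\gamma$, because $\theta_\Sigma+\gamma$ has norm at least $4$;
- $\alpha_p-\gamma$, because its support is disconnected;
- $\alpha_p-(\delta-\theta_\Sigma)$, because its coefficients at $p$ and $q$ have opposite signs.

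Thus $\Sigma\cup\{\delta-\theta_\Sigma,\alpha_p\}$ is a π-system, and its type is $K$ by the relations in (1). The count now follows as in Section 3. ∎
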